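\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\orbit}[1]{\mathcal{O}(#1)}
\newcommand{\spn}[1]{\langle #1\rangle}

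\title{A classification of determinantal shallow ReLU pattern varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-3em}
\begin{abstract}
We determine which collections of activation patterns of a shallow ReLU network have a pattern variety that is cut out by rank conditions in all input and output dimensions. This happens exactly when each connected component of a matroid attached to the patterns is an edge, a triangle, a four-cycle, or $K_4$ minus an edge. In these cases minors of quadratic degree suffice, and membership can be decided in polynomial time. For every other matroid of patterns, membership is NP-hard and the equations need exponential degree as the neurons are replicated. This is already the typical behavior for three patterns. We also determine when the variety is normal. The proofs use degenerations of quiver representations.
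\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Overview}

The linear pieces of a ReLU network are built from one set of weights, so they cannot be chosen independently. Alexandr and Mont\'ufar~\cite{AM} introduced \emph{pattern varieties} to describe the resulting constraints, and found many determinantal equations for them. Alexandr, Grillo, Holleben, Mont\'ufar and Yu~\cite{AGHMY} proved that such equations are complete for two activation patterns of a shallow network. They asked which larger collections of patterns have a determinantal description, and how the equations depend on the way the patterns overlap~\cite[Section~6.1]{AGHMY}. We answer this question set-theoretically for every collection.

Consider a shallow network with layer widths $(n_0,n_1,n_2)$ and activation patterns $\cA=(A_1,\dots,A_k)$, where $A_j\in\{0,1\}^{n_1}$. The \emph{type} of the hidden neuron $\nu$ is the vector $((A_1)_\nu,\dots,(A_k)_\nu)\in\{0,1\}^k$. We discard neurons of type zero. Let $S\subset\CC^k$ be the set of types that occur, and let $m_p$ be the number of neurons of type $p$. The pattern variety $\cU_\cA\subseteq\CC^k\otimes\CC^{n_2\times n_0}$ is the Zariski closure of the set of matrix tuples
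\begin{equation}\label{eq:param}
T=(M_1,\dots,M_k)=\sum_{p\in S}p\otimes N_p,\qquad \rank N_p\le m_p .
\end{equation}
Given matrices $\Lambda=(\Lambda_1,\dots,\Lambda_k)$ of any common size, form the block matrix $\Lambda(T)=\sum_j\Lambda_j\otimes M_j$, and put $\Lambda(p)=\sum_jp_j\Lambda_j$. Every $T\in\cU_\cA$ satisfies
\begin{equation}\label{eq:rank}
\rank\Lambda(T)\le\sum_{p\in S}m_p\rank\Lambda(p).
\end{equation}
We call $\cU_\cA$ \emph{determinantal} if it is the solution set of some family of conditions $\rank\Lambda(T)\le\rho_\Lambda$. The family may be infinite, and the sizes and the bounds $\rho_\Lambda$ are arbitrary. Thus every block matrix whose blocks are linear combinations of the $M_j$ is allowed.

The \emph{components} of $S$ are the connected components of its matroid. They are the parts of the finest partition $S=\bigsqcup S_i$ whose linear spans satisfy $\spn S=\bigoplus\spn{S_i}$. We call $S$ \emph{tame} if each component is, up to rescaling its vectors and a linear isomorphism of spans, a subset of
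\begin{equation}\label{eq:diamond}
\{100,\ 010,\ 001,\ 110,\ 111\}\subset\CC^3 .
\end{equation}
Equivalently, each component is the cycle matroid of an edge, a triangle, a four-cycle, or $K_4$ minus an edge. Otherwise we call $S$ \emph{wild}.

\begin{theorem}\label{thm:main}
Let $\cA$ be any collection of activation patterns, with set of types $S$.
\begin{enumerate}[label=(\arabic*)]
\item If $S$ is tame, then $\cU_\cA$ is determinantal for all $n_0,n_2$. Inside $\spn S\otimes\CC^{n_2\times n_0}$ it is cut out by an explicit list of $O(n_1)$ conditions~\eqref{eq:rank}, given by minors of degree $O(n_1^2)$.
\item If $S$ is wild and $n_0,n_2\ge n_1$, then $\cU_\cA$ is not determinantal.
\end{enumerate}
\end{theorem}

The answer does not depend on the multiplicities $m_p$. Two patterns give at most a triangle, so they are always tame. For three patterns, five neurons can already be wild (Example~\ref{ex:five}). When the multiplicities of a wild set grow, no equations of moderate degree can replace the minors.

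\begin{theorem}\label{thm:degree}
Let $n_0,n_2\ge n_1$ and $r\ge1$. Suppose that the types with $m_p\ge10r$ form a wild set. Then every system of polynomials with zero set $\cU_\cA$ contains a polynomial of degree at least $\frac1{21}\binom{2r}{r}$.
\end{theorem}

For instance, fix three linearly independent inputs and draw the first-layer weights independently from a standard Gaussian. Each of the seven nonzero types has positive probability, and together they form a wild set. So for $n_0,n_2\ge n_1$, with probability tending to one as $n_1\to\infty$, the variety of the three resulting patterns needs equations of degree $2^{\Omega(n_1)}$.

The same division governs the complexity of testing the constraints.

\begin{theorem}\label{thm:complexity}
Fix $S$. Given multiplicities $m_p\ge1$ in unary and a tuple $T$ of rational matrices, deciding whether $T\in\cU_\cA$ takes polynomial time if $S$ is tame, and is NP-hard if $S$ is wild.
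\end{theorem}

Normality fails one step earlier. Recall that a \emph{circuit} is a minimal linearly dependent set.

\begin{theorem}\label{thm:normal}
If $S$ has no circuit with four or more elements, then $\cU_\cA$ is normal and Cohen--Macaulay for all $n_0,n_2$. Otherwise $\cU_\cA$ is not normal for any $n_0,n_2\ge n_1$.
\end{theorem}

In particular, all two-block varieties are Cohen--Macaulay, as the computations in~\cite{AGHMY} suggested.

For tame sets, we replace each matrix by its graph. This turns the problem into one about four subspaces of a vector space, where a theorem of Bongartz applies. For wild sets, we first show that $S$ contains one of four kinds of subconfigurations. Each of them can express the statement that two $2h\times2h$ matrices have a common invariant subspace of dimension $h$. Rank conditions cannot detect this property, because it always holds for the direct sum of a pair with itself. The main difficulty is that the remaining neurons could create new limit points. We exclude this with a cancellation lemma for semistable representations.

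\subsection{Related work}

\subsubsection{ReLU networks}
Rank constraints for several blocks appear in~\cite{AM}. The defining ideal is known for two blocks~\cite{AGHMY}. Finkel, Fu and Wu~\cite{FFW} found it for collections that are connected by single-neuron changes involving every neuron, and~\cite[Section~6.1]{AGHMY} extends this to linearly independent types. These are cases in which all components are edges or triangles. Those results are ideal-theoretic, whereas Theorem~\ref{thm:main}(1) is set-theoretic. Our negative results apply to generators of the ideal as well.

\subsubsection{Border rank}
The variety $\cU_\cA$ consists of limits of tensors of rank at most $n_1$ in which one factor of each summand is prescribed. Our explicit limits use poles that cancel, an idea going back to Bini, Capovani, Romani and Lotti~\cite{BCRL}. Rank conditions are known to give only weak lower bounds on the rank of large tensors~\cite{EGOW}. Theorem~\ref{thm:main} locates exactly where they stop being sufficient when one factor is prescribed.

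\subsubsection{Quiver representations}
The link between rank conditions and dimensions of Hom spaces is standard; see~\cite{Riedtmann,DKMV}. These dimensions determine orbit closures for extended Dynkin quivers~\cite{Bongartz95}, and the existence of subrepresentations for Dynkin quivers~\cite{KR}. They do not determine orbit closures in general, by an example of Carlson~\cite{Riedtmann,DKMV}. That example does not address the diagonal tuples studied here. Encoding a pair of matrices in a representation of a wild quiver is classical, and Ringel~\cite{Ringel} uses such encodings to control subrepresentations. Cancellation theorems under a hypothesis on Hom spaces were proved in~\cite{Bongartz96}. Ours is deduced from King's theory of stability~\cite{King}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and finds the subconfigurations contained in wild sets. Section~\ref{sec:tame} treats tame sets. Section~\ref{sec:wild} encodes invariant subspaces in every wild pattern variety, and Section~\ref{sec:consequences} completes the proofs of Theorems~\ref{thm:main}--\ref{thm:complexity}. Section~\ref{sec:normal} proves Theorem~\ref{thm:normal}. Section~\ref{sec:conclusion} lists open questions.

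\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

On the region with pattern $A_j$, the network $x\mapsto W^{(2)}\max\{0,W^{(1)}x\}$ has matrix $M_j=W^{(2)}\diag(A_j)W^{(1)}$. Grouping the neurons by type gives~\eqref{eq:param}. As in~\cite{AGHMY}, the weights range over all complex matrices. The set~\eqref{eq:param} is constructible, so its Zariski and Euclidean closures agree. All limits below are taken along sequences.

A \emph{tuple} is an element of $\CC^k\otimes\Hom(F,E)$, for finite-dimensional spaces $F$ and $E$. Two tuples are \emph{equivalent} if they differ by changes of basis in $F$ and $E$. We write $\orbit T$ for the equivalence class of $T$. Direct sums are block diagonal. We regard a vector $p\in\CC^k$ as a $1\times1$ tuple and put
\[
D=\bigoplus_{p\in S}p^{\oplus m_p},\qquad D_C=\bigoplus_{p\in C}p\quad\text{for }C\subseteq S.
\]
The right side of~\eqref{eq:rank} equals $\rank\Lambda(D)$. In the square case $n_0=n_1=n_2$ we have $\cU_\cA=\overline{\orbit D}$.

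Multiplying on either side by a rectangular matrix preserves the form~\eqref{eq:param}. Hence adding or deleting zero rows and columns does not affect membership in the pattern variety. It does not affect $\rank\Lambda(T)$ either. Finally, $\cU_\cA$ is unchanged by rescaling the types, and it is the product of the varieties of the components of $S$.

\subsection{Graphs of matrices}

For $B\in\Hom(F,E)$ let $\Gamma(B)=\{(x,Bx):x\in F\}\subseteq F\oplus E$. Then
\begin{equation}\label{eq:graph}
\dim\bigl(\Gamma(B)\cap\Gamma(B')\bigr)=\dim F-\rank(B-B').
\end{equation}
Graphs form a dense open chart of the Grassmannian of subspaces of dimension $\dim F$. If a sequence of subspaces converges to $Z$, it can be written as $g_tZ$ with $g_t\to I$ in $\GL(F\oplus E)$.

\begin{lemma}\label{lem:circuit}
Suppose that $S=\{p_1,\dots,p_s\}$ is a circuit, with relation $\sum_ic_ip_i=0$ and multiplicities $m_i$. Then $T=\sum_ic_ip_i\otimes B_i$ lies in $\cU_\cA$ if and only if there is a subspace $Z\subseteq F\oplus E$ with
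\[
\dim Z=\dim F,\qquad \dim\bigl(Z\cap\Gamma(B_i)\bigr)\ge\dim F-m_i\quad\text{for all }i.
\]
For each such $Z$ there are matrices $Z_t$ and $B_{i,t}$ with $\Gamma(Z_t)\to Z$, $B_{i,t}\to B_i$ and $\rank(B_{i,t}-Z_t)\le m_i$.
\end{lemma}

\begin{proof}
The kernel of the linear map $(B_i)\mapsto\sum_ic_ip_i\otimes B_i$ consists of the lists with all entries equal. So if $\sum_ic_ip_i\otimes N_{i,t}\to T$ with $\rank N_{i,t}\le m_i$, we can write $N_{i,t}=B_{i,t}-Z_t$ with $B_{i,t}\to B_i$. By~\eqref{eq:graph}, any limit point $Z$ of $\Gamma(Z_t)$ has the stated property.

Conversely, given $Z$, choose $g_t\to I$ such that $g_tZ$ is a graph $\Gamma(Z_t)$. Define $B_{i,t}$ by $\Gamma(B_{i,t})=g_t\Gamma(B_i)$. Then $\rank(B_{i,t}-Z_t)\le m_i$ by~\eqref{eq:graph}, and $\sum_ic_ip_i\otimes(B_{i,t}-Z_t)\to T$.
\end{proof}

\subsection{Obstructions to tameness}

Rescale a four-element circuit so that $p_1+p_2+p_3+p_4=0$. Its three \emph{diagonals} are the vectors $p_1+p_2$, $p_1+p_3$ and $p_1+p_4$, taken up to scale. An \emph{obstruction} is a set of vectors of one of the following kinds:
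\begin{enumerate}[label=(O\arabic*)]
\item a circuit with at least five elements;
\item five vectors spanning a space of dimension three, with at most one dependent triple;
\item a four-element circuit together with two of its diagonals;
\item a four-element circuit together with two vectors outside its span whose own span contains a diagonal.
\end{enumerate}
The last two are the cycle matroids of $K_4$ and $K_{2,3}$.

\begin{lemma}\label{lem:obstruction}
A component of $S$ is a single vector, is a three-element circuit, or contains a circuit with at least four elements. Every wild set contains an obstruction.
\end{lemma}

\begin{proof}
Distinct types are not proportional. A two-dimensional subspace projects injectively to some pair of coordinates, so it contains at most three types. This settles components of rank at most two, which are tame.

Now let $S$ be connected of rank at least three, and choose independent $x,y,z\in S$. Any two elements of a connected matroid lie in a common circuit~\cite[Chapter~4]{Oxley}. If all circuits had three elements, there would be circuits $\{x,y,y'\}$ and $\{x,z,z'\}$. But then $\{y,y',z,z'\}$ is a circuit. This proves the first statement.

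Suppose in addition that $S$ contains no obstruction. Then it contains a circuit $p_1+p_2+p_3+p_4=0$, with span $\Pi$. Write a nonzero $z\in\Pi$ as $\sum_iz_ip_i$, where the $z_i$ are defined up to a common additive constant. Then $z$ lies in the span of two of the $p_i$ exactly when the other two coefficients agree. It is a diagonal exactly when the coefficients form two equal pairs.

Let $z\in S\cap\Pi$ be a fifth element. No three of its coefficients agree. If $z$ were not a diagonal, at most one pair would agree, giving (O2). Since (O3) is also excluded, $S\cap\Pi$ consists of the circuit and at most one diagonal. This set is tame.

It remains to show that $S\subset\Pi$. Otherwise, connectedness gives a minimal $P\subseteq S\setminus\Pi$ with $\spn P\cap\Pi\ne0$. By minimality $P$ is independent, and $\spn P\cap\Pi$ is spanned by a vector $z$ that involves every element of $P$. Also $|P|\ge2$. If one coefficient $z_l$ differs from the other three, then $P\cup\{p_i:i\ne l\}$ is a circuit of kind (O1). So $z$ is a diagonal, say $p_1+p_2$. Then $P\cup\{p_1,p_2\}$ is a circuit, so $|P|=2$. This gives (O4), a contradiction.
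\end{proof}

\begin{example}
Let $k=3$. There are six dependent triples of types. Each consists of two of $100,010,001,111$ and one of $110,101,011$. It follows that $S$ is wild exactly when $|S|\ge6$, or $|S|=5$ and $S$ contains $110$, $101$ and $011$.
\end{example}

\section{Tame collections via four subspaces}\label{sec:tame}

In this section we prove Theorem~\ref{thm:main}(1) and the first half of Theorem~\ref{thm:complexity}. It suffices to treat one component, say with $n$ neurons. So let $S$ be the set~\eqref{eq:diamond}, with some multiplicities possibly zero.

Two instances of~\eqref{eq:rank} say that $[M_1\mid M_2\mid M_3]$ and $[M_1^\top\mid M_2^\top\mid M_3^\top]$ have rank at most $n$. We put these on our list. A tuple satisfying them becomes an $n\times n$ tuple after changing bases and adding or deleting zero rows and columns. We may therefore assume that $F=E=\CC^n$.

\subsection{Rank conditions and homomorphisms}

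A \emph{star} is a quiver with one arrow from each leaf to a central vertex. Consider the star with four leaves, which has extended Dynkin type $\widetilde D_4$. Put $M_4=0$, and let $\Psi(T)$ be the representation given by the four subspaces $\Gamma(M_i)\subseteq F\oplus E$. We write $\hom$ for $\dim\Hom$.

Let $X$ be any representation, with maps $f_i\colon X(i)\to X(0)$. Let $K$ be the kernel of the combined map $f\colon\bigoplus_{i=1}^4X(i)\to X(0)$, and let $\pi_i\colon K\to X(i)$ be the projections. Define $\Lambda^X$ by
\[
\Lambda^X_i=(f_i\pi_i)^\top,\qquad i=1,2,3.
\]

\begin{lemma}\label{lem:hom}
The tuple $T$ satisfies~\eqref{eq:rank} for $\Lambda^X$ if and only if $\hom(X,\Psi(T))\ge\hom(X,\Psi(D))$.
\end{lemma}

\begin{proof}
A homomorphism $X\to\Psi(T)$ is a pair of maps $u\colon X(0)\to F$ and $v\colon X(0)\to E$ with $vf_i=M_iuf_i$ for all $i$. Given $u$, such a $v$ exists exactly when $\sum_iM_iuf_i\pi_i=0$. The choices of $v$ then form an affine space of dimension $n\dim\coker f$. The linear map $u\mapsto\sum_iM_iuf_i\pi_i$ has matrix $\Lambda^X(T)$. Hence
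\[
\hom(X,\Psi(T))=n\dim X(0)+n\dim\coker f-\rank\Lambda^X(T).\qedhere
\]
\end{proof}

We use the following facts about $\widetilde D_4$; see~\cite{GP,DR}. Let $\delta=(2;1,1,1,1)$, with the center listed first, and let $\chi=\dim\Hom-\dim\Ext^1$ be the Euler form, which is bilinear in dimension vectors.
\begin{itemize}
\item The regular indecomposables form tubes, each of which is a serial category. Three tubes have rank two. The others are homogeneous, and their members have dimension vectors that are multiples of $\delta$.
\item If indecomposables $X,Y$ do not lie in a common tube, then $\Hom(X,Y)=0$ or $\Ext^1(X,Y)=0$. Hence $\hom(X,Y)=\max\{0,\chi(X,Y)\}$.
\item The indecomposables outside the homogeneous tubes form finitely many \emph{series} $X_0,X_1,\dots$ with $\udim X_j=\udim X_0+j\delta$. A series is preprojective, preinjective, or contained in one tube. In the last case its members have the same regular top.
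\end{itemize}
The $X_j$ have explicit normal forms made of identity, shift and zero blocks~\cite{GP,MZ}.

\begin{lemma}\label{lem:finite}
There is an absolute constant $c$ with the following property. If the inequality $\hom(X,\Psi(T))\ge\hom(X,\Psi(D))$ holds for all members $X=X_j$ of all series with $j\le cn$, then it holds for all $X$.
\end{lemma}

\begin{proof}
Let $Y$ be indecomposable of total dimension $y$, and put $\beta(Y)=\max\{0,\chi(\delta,Y)\}$. We claim that there is an absolute integer constant $c_0$ such that, for each series,
\[
\hom(X_j,Y)=a(Y)+\beta(Y)j\quad\text{for }j\ge c_0y,\qquad\text{with }|a(Y)|\le c_0y.
\]
If $Y$ does not share a tube with the series, this follows from $\hom(X_j,Y)=\max\{0,\chi(X_0,Y)+j\chi(\delta,Y)\}$. If it does, then $\beta(Y)=0$. Once $X_j$ is longer than $Y$, the number $\hom(X_j,Y)$ counts the regular subrepresentations of $Y$ with the given regular top, so it is constant and at most $y$. This proves the claim.

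Extend $\beta$ additively over direct sums. Both $\Psi(T)$ and $\Psi(D)$ have total dimension $6n$. So for $j\ge6c_0n$,
\[
\hom(X_j,\Psi(T))-\hom(X_j,\Psi(D))=a+bj,\qquad |a|\le12c_0n,
\]
where $b=\beta(\Psi(T))-\beta(\Psi(D))$ is an integer. Take $c=12c_0+1$. The inequality at $j=cn$ forces $b\ge0$, and then it holds for all larger $j$.

Finally, let $X$ lie in a homogeneous tube, with $\udim X=j\delta$. For a type $p$, the representation $\Psi(p)$ consists of four lines in $\CC^2$ with slopes $0$ or $1$. So $\Psi(D)$ is a sum of indecomposables with one-dimensional center, and none of them lies in a homogeneous tube. Therefore
\[
\hom(X,\Psi(D))=j\beta(\Psi(D))\le j\beta(\Psi(T))\le\hom(X,\Psi(T)).\qedhere
\]
\end{proof}

\subsection{The set-theoretic equations}

\begin{theorem}[Bongartz~\cite{Bongartz95}]\label{thm:bongartz}
Let $N$ and $N'$ be representations of an extended Dynkin quiver with the same dimension vector. Then $N'$ lies in the orbit closure of $N$ if and only if $\hom(X,N')\ge\hom(X,N)$ for all $X$.
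\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Add to our list the conditions~\eqref{eq:rank} for $\Lambda^{X_j}$, for all series and all $j\le cn$. There are $O(n)$ of them, and each $\Lambda^{X_j}$ has size $O(n)$. So the rank bounds are $O(n^2)$.

Suppose that $T$ satisfies these conditions. Write $D=(D_1,D_2,D_3)$ and $D_4=0$. By Lemmas~\ref{lem:hom} and~\ref{lem:finite} and Theorem~\ref{thm:bongartz}, there are $g_t\in\GL_{2n}$ with $g_t\Gamma(D_i)\to\Gamma(M_i)$ for $i=1,\dots,4$.

Let $P_p$ be the diagonal projection onto the neurons of type $p$. Put $Z=P_{111}$ and $Z'=P_{111}+P_{110}$, so that
\[
D_1=Z'+P_{100},\qquad D_2=Z'+P_{010},\qquad D_3=Z+P_{001}.
\]
After a small perturbation of each $g_t$, the subspaces $g_t\Gamma(D_i)$, $g_t\Gamma(Z)$ and $g_t\Gamma(Z')$ are graphs of matrices $M_{i,t}$, $Z_t$ and $Z'_t$, and still $M_{i,t}\to M_i$. Set
\begin{gather*}
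N_{100}=M_{1,t}-Z'_t,\qquad N_{010}=M_{2,t}-Z'_t,\qquad N_{001}=M_{3,t}-Z_t,\\
N_{110}=Z'_t-Z_t,\qquad N_{111}=Z_t-M_{4,t}.
\end{gather*}
Since $g_t$ preserves dimensions of intersections, \eqref{eq:graph} gives $\rank N_p=m_p$. Moreover $\sum_pp\otimes N_p=(M_{i,t}-M_{4,t})_{i=1}^3\to T$. Hence $T\in\cU_\cA$.

For a general tame set, we combine the lists of its components. The linear equations of $\spn S\otimes\CC^{n_2\times n_0}$ are also of the form~\eqref{eq:rank}, with $\Lambda$ of size $1\times1$.
\end{proof}

The list can be written down and checked in polynomial time. This proves the first half of Theorem~\ref{thm:complexity}.

\section{Wild collections and invariant subspaces}\label{sec:wild}

For a pair $G=(G_1,G_2)$ of endomorphisms of a space $V$, an \emph{invariant subspace} is a subspace preserved by both. We write $\|G\|$ for the larger of the two operator norms. This section proves the following statement.

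\begin{proposition}\label{prop:embedding}
Let $C\subseteq S$ be an obstruction. There is an $\varepsilon>0$, and for each $h\ge1$ a map $\Phi_h$ from pairs $G$ of $2h\times2h$ matrices with $\|G\|<\varepsilon$ to tuples of size $h|C|\times h|C|$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Let $D'$ be any direct sum of elements of $S$, and let $G_1$ be invertible. Then
\[
\Phi_h(G)\oplus D'\in\overline{\orbit{D_C^{\oplus h}\oplus D'}}
\]
if and only if $G$ has an invariant subspace of dimension $h$.
\item The entries of $\Phi_h$ are polynomials of degree at most $2h+1$, divided by a common polynomial of degree at most $2h$ that does not vanish for $\|G\|<\varepsilon$. For rational $G$ they are rational and computable in polynomial time.
\item $\Phi_2(G\otimes I_2)$ is equivalent to $\Phi_1(G)\oplus\Phi_1(G)$.
\end{enumerate}
\end{proposition}

\subsection{A cancellation lemma}

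Fix an acyclic quiver and an integer linear form $\theta$ on dimension vectors. Call a subrepresentation of $X$ \emph{extremal} if it maximizes $\theta$ among all subrepresentations. Since $\theta(K+L)+\theta(K\cap L)=\theta(K)+\theta(L)$, there is a smallest extremal subrepresentation $X_-$ and a largest one $X_+$. If $K\subseteq X\oplus Y$ is extremal, then so are its intersection with either summand and its projection to the other. It follows that $(X\oplus Y)_\pm=X_\pm\oplus Y_\pm$.

A representation is \emph{semistable} if $X_-=0$ and $X_+=X$. For any $X$, the quotient $X^\circ=X_+/X_-$ is semistable. Semistable representations form an abelian category of finite length, in which subobjects are the subrepresentations with $\theta=0$. We call the composition factors in this category \emph{stable factors}. By~\cite[Proposition~3.2]{King}, if one semistable representation lies in the orbit closure of another, then they have the same stable factors, with multiplicity.

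\begin{lemma}\label{lem:cancel}
Let $N,R,X,Y$ be representations such that $R$ is semistable, $Y_-=Y_+$, and $R$ and $X^\circ$ have no common stable factor. Let $K_0\subseteq N$ be a subrepresentation with $\theta(K_0)=\theta(Y_-)$. Suppose that representations $N_t\cong N\oplus X$ converge to $R\oplus Y\oplus X$, and let $K_t\subseteq N_t$ correspond to $K_0\oplus X_-$. Then every limit point of $K_t$ has the form $R'\oplus Y_-\oplus X_-$, where $R'\subseteq R$ is a subrepresentation with $\theta(R')=0$.
\end{lemma}

\begin{proof}
Let $L_t\subseteq N_t$ correspond to $K_0\oplus X_+$. Pass to a subsequence along which $K_t\subseteq L_t$ converge to subrepresentations $K\subseteq L$ of $R\oplus Y\oplus X$. On both, $\theta$ takes the value $\theta(Y_-)+\theta(X_-)$, so both are extremal. They therefore lie between $Y_-\oplus X_-$ and $R\oplus Y_-\oplus X_+$. Dividing by $Y_-\oplus X_-$ gives subobjects
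\[
\bar K\subseteq\bar L\subseteq R\oplus X^\circ.
\]
The semistable quotient $\bar L/\bar K=L/K$ is a limit of the representations $L_t/K_t\cong X^\circ$. So it has the same stable factors as $X^\circ$. By the Jordan--H\"older theorem, every stable factor of $\bar K$ is then a stable factor of $R$. Hence the projection $\bar K\to X^\circ$ is zero, and $\bar K\subseteq R$.
\end{proof}

\subsection{Reduction to four properties}\label{subsec:reduction}

For each obstruction $C$ we will construct an acyclic quiver, a form $\theta$, the maps $\Phi_h$, and two kinds of representations. The first is a representation $\Psi(T)$ for each tuple $T\in\spn C\otimes\Hom(F,E)$. Its isomorphism class depends only on the equivalence class of $T$, and $\Psi$ respects direct sums. The second is a representation $R(V)$ for each space $V$ with a pair $G$. The functor $R$ is exact, $\udim R(V)$ is $\dim V$ times a fixed nonzero vector, and $R(V)$ determines $G$ up to simultaneous similarity.

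The following will hold for $V=\CC^{2h}$ and all \emph{small} $G$, meaning that $\|G\|$ is below a constant independent of $h$.
\begin{enumerate}[label=(\alph*)]
\item $R(V)$ is semistable. Its subrepresentations with $\theta=0$ are the $R(W)$ with $W\subseteq V$ invariant.
\item $\Psi(\Phi_h(G))\cong R(V)\oplus Y$ with $Y_-=Y_+$. Moreover $\Psi(D_C^{\oplus h})$ has a subrepresentation $K_0$ with $\udim K_0=\udim Y_-+\frac12\udim R(V)$.
\item Let $T'$ be any tuple with coefficients in $\spn C$. If $T_t\in\orbit{D_C^{\oplus h}\oplus T'}$ converge to $\Phi_h(G)\oplus T'$, then $\Psi(T_t)\to\Psi(\Phi_h(G)\oplus T')$ in suitable bases.
\item If $G$ has an invariant subspace of dimension $h$, then $\Phi_h(G)\in\overline{\orbit{D_C^{\oplus h}}}$.
\end{enumerate}

\begin{lemma}\label{lem:reduction}
Properties (a)--(d) imply Proposition~\ref{prop:embedding}(1).
\end{lemma}

\begin{proof}
The ``if'' direction follows from (d). For the converse, fix a linear projection $\pi\colon\CC^k\to\spn C$, and apply it to the first factor of all tuples. The representation $X=\Psi(\pi D')$ is a direct sum of representations $\Psi(\pi p)$ with $p\in S$. So the stable factors of $X^\circ$ belong to a finite list that does not depend on $D'$ or $h$.

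Up to similarity, only finitely many pairs $(V',G')$ have $R(V')$ on this list. Choose $\varepsilon$ so that $\|G\|<\varepsilon$ implies that $G$ is small, and so that $\varepsilon<|\lambda|$ for every nonzero eigenvalue $\lambda$ of these finitely many $G'_1$. By (a), the stable factors of $R(V)$ are the $R(V')$, where $V'$ runs over the composition factors of the pair $G$. The eigenvalues of $G_1$ satisfy $0<|\lambda|<\varepsilon$. So none of these factors is on the list.

Suppose that $\Phi_h(G)\oplus D'$ lies in the orbit closure. By (b) and (c), Lemma~\ref{lem:cancel} applies with $N=\Psi(D_C^{\oplus h})$. It gives $R'\subseteq R(V)$ with $\theta(R')=0$ and $\udim R'=\frac12\udim R(V)$. By (a), $R'=R(W)$ for an invariant subspace $W$ of dimension $h$.
\end{proof}

In each construction below, $\Phi_h$ is given by a formula in $h\times h$ blocks that has rational coefficients and does not depend on $h$. This gives Proposition~\ref{prop:embedding}(3) and the computability in~(2). We check the degrees in each case.

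\subsection{Long circuits}\label{subsec:circuits}

We first define $R$ for the star with center $0$ and leaves $1,\dots,s$, where $s\ge5$. Fix distinct scalars $\alpha_1,\dots,\alpha_s$, and put $G_i=0$ for $i\ge3$. Let $R(V)$ consist of the subspaces $\Gamma(\alpha_iI+G_i)$ of $V\oplus V$. For an integer $w\ge0$ put
\begin{equation}\label{eq:theta}
\theta(e)=w(e_1+e_2-e_0)+\sum_{1\le i<j\le s}(e_i+e_j-e_0).
\end{equation}
A map that respects three scalar graphs acts by the same matrix on both copies of $V$. So $R(V)$ determines $G$ up to similarity.

\begin{lemma}\label{lem:star}
Property (a) holds for this $R$ and $\theta$.
\end{lemma}

\begin{proof}
For small $G$ the $s$ graphs are pairwise complementary. So every subrepresentation satisfies $e_i+e_j\le e_0$, and hence $\theta\le0$. Equality forces $e_i=e_0/2$ for all $i$.

In that case, let $W_i\subseteq V$ be the projection of leaf $i$ to the first copy of $V$. The center is the sum of leaves $3$ and $4$, that is, $\bigl((1,\alpha_3)\otimes W_3\bigr)\oplus\bigl((1,\alpha_4)\otimes W_4\bigr)$. It contains $(1,\alpha_5)\otimes W_5$, so $W_5\subseteq W_3\cap W_4$. These three spaces are therefore one space $W$, and the center is $W\oplus W$. It follows that every $W_i$ equals $W$ and that $W$ is invariant. Conversely, $\theta(R(W))=0$ for each invariant $W$.
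\end{proof}

Now let $C$ be of kind (O1), with relation $\sum_{i=1}^sc_ip_i=0$. Take $w=0$ and $\alpha_i=s-i$. Write $T=\sum_ic_ip_i\otimes B_i$, and let $\Psi(T)$ consist of the subspaces $\Gamma(B_i)\subseteq F\oplus E$. Adding one matrix to all the $B_i$ does not change the isomorphism class. We normalize $B_s=0$. Then the $B_i$ are linear in $T$, so (c) holds. Define
\[
\Phi_h(G)=\Bigl(\sum_ic_ip_i\otimes(\alpha_iI+G_i)\Bigr)\oplus0,
\]
where the zero tuple is square of size $(s-2)h$. This map is affine in $G$.

\emph{Property (b).} Here $Y$ is the sum of $(s-2)h$ copies of $\Psi(0)$, where $0$ is the $1\times1$ zero tuple. The representation $\Psi(0)$ consists of $s$ equal lines in $\CC^2$. Its only extremal subrepresentation has dimension $(1;1,\dots,1)$. In $\Psi(p_i)$, all lines except the $i$th coincide. The common line, with these $s-1$ leaves, is the only extremal subrepresentation. Let $K_0=\Psi(D_C^{\oplus h})_-$. Then
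\[
\udim K_0=h(s;s-1,\dots,s-1)=(s-2)h(1;1,\dots,1)+h(2;1,\dots,1).
\]

\emph{Property (d).} If $W$ is invariant of dimension $h$, apply Lemma~\ref{lem:circuit} to the first summand of $\Phi_h(G)$, with $Z=W\oplus W$.

\subsection{Five points in a plane}\label{subsec:plane}

Let $C$ be of kind (O2). Label it so that the dependent triple, if there is one, is $\{p_3,p_4,p_5\}$. After rescaling, there are rational coordinates on $\spn C$ in which
\[
p_1=(0,1,0),\qquad p_2=(0,0,1),\qquad p_i=(1,\alpha_i,\beta_i)\quad(i=3,4,5).
\]
No dependent triple contains $p_1$ or $p_2$. So the three $\alpha_i$ are distinct, and so are the three $\beta_i$. Choose $\phi\in\GL_2(\QQ)$ taking the line of slope $\alpha_i$ to the line of slope $\beta_i$ for $i=3,4,5$. We also write $\phi$ for the induced M\"obius transformation of slopes, and for the induced map on $E\oplus E$. If no eigenvalue of $B$ is the pole of $\phi$, then $\phi\,\Gamma(B)=\Gamma(\phi(B))$.

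Choose rational $\alpha_0,\alpha_1,\alpha_2$, different from the pole, such that $\alpha_0,\dots,\alpha_5$ are distinct. We use the star with five leaves, the functor $R$ of Section~\ref{subsec:circuits}, and $w=3$ in~\eqref{eq:theta}. Thus
\[
\theta(e)=7(e_1+e_2)+4(e_3+e_4+e_5)-13e_0,
\]
and (a) is Lemma~\ref{lem:star}. For $T=(T_0,T_1,T_2)$, let $\Psi(T)$ have $E\oplus E$ at the center, $F$ at leaves $1,2$, and $E$ at leaves $3,4,5$. The maps are
\[
x\mapsto(T_0x,T_1x),\qquad x\mapsto\phi^{-1}(T_0x,T_2x),\qquad y\mapsto(y,\alpha_iy)\quad(i=3,4,5).
\]
They depend continuously on $T$, so (c) holds. On $V\oplus\CC^h$ put $B_j=(\alpha_jI+G_j)\oplus\alpha_0I_h$ for $j=1,2$, and define
\[
\Phi_h(G)=\bigl(I_{3h},\,B_1,\,\phi(B_2)\bigr)\oplus0,
\]
with a square zero tuple of size $2h$. The only nonconstant inverse is that of a $2h\times2h$ matrix affine in $G_2$. This gives the degrees in Proposition~\ref{prop:embedding}(2).

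\emph{Property (b).} We have $\Psi(\Phi_h(G))\cong R(V)\oplus J^{\oplus h}\oplus\Psi(0)^{\oplus2h}$, where $J$ consists of the five lines in $\CC^2$ with slopes $\alpha_0,\alpha_0,\alpha_3,\alpha_4,\alpha_5$. For centers of dimension $0,1,2$, the largest values of $\theta$ on subrepresentations of $J$ are $0,1,0$. On $\Psi(0)$, whose first two maps vanish, they are $14,5,0$. So each has a unique extremal subrepresentation, of dimension $(1;1,1,0,0,0)$ and $(0;1,1,0,0,0)$ respectively. Hence $\udim Y_-=h(1;3,3,0,0,0)$.

In $\Psi(p_1)$ the second map is zero, and in $\Psi(p_2)$ the first map is zero. Each gives a subrepresentation supported at that leaf. In $\Psi(p_i)$ with $i\ge3$, the leaves $1,2,i$ map to the same line, and together with that line they form a subrepresentation. The sum of $h$ copies of each of these five subrepresentations has dimension
\[
h(3;4,4,1,1,1)=\udim Y_-+h(2;1,1,1,1,1).
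\]

\emph{Property (d).} Let $W$ be invariant of dimension $h$, with complement $W'$ in $V$. The subspace $Z=(W\oplus W)\oplus\Gamma(\alpha_0I_h)$ has dimension $3h$. It meets each $\Gamma(B_j)$ in dimension at least $2h$. Write
\[
\prod_{i=3}^5\bigl(x-(\alpha_i-\alpha_0)\bigr)=x^3-b_2x^2-b_1x-b_0,
\]
and note that $b_0\ne0$. Identify $W$ and $W'$ with $\CC^h$. With respect to the decomposition $W\oplus\CC^h\oplus W'$, put
\[
Z_t=\alpha_0I+\begin{pmatrix}0&0&t^{-2}b_0\\ t&0&t^{-1}b_1\\ 0&t&b_2\end{pmatrix}\otimes I_h .
\]
This matrix is diagonalizable with eigenvalues $\alpha_3,\alpha_4,\alpha_5$. Its spectral projections $N_3,N_4,N_5$ have rank $h$.

Let $t\to0$. For $x\in W\oplus\CC^h$ we have $(x,Z_tx)\to(x,\alpha_0x)$. For $x\in W'$, the limits of $t^2(x,Z_tx)$ fill out $0\oplus W$. Hence $\Gamma(Z_t)\to Z$. Write $\Gamma(Z_t)=g_tZ$ with $g_t\to I$, and define $B_{j,t}\to B_j$ by $\Gamma(B_{j,t})=g_t\Gamma(B_j)$. By~\eqref{eq:graph}, the matrices
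\[
N_1=B_{1,t}-Z_t,\qquad N_2=\phi(B_{2,t})-\phi(Z_t)
\]
have rank at most $h$. Finally, $\sum_{i=1}^5p_i\otimes N_i=(I,B_{1,t},\phi(B_{2,t}))$ converges to $(I,B_1,\phi(B_2))$.

\subsection{The two six-element obstructions}

Let $C$ be of kind (O3) or (O4), with $p_1+p_2+p_3+p_4=0$. We single out circuits $H_1,\dots,H_q$, written as sets of indices.
\begin{itemize}
\item For (O3), rescale so that $p_5=p_1+p_2$ and $p_6=p_1+p_3$. Take the $q=4$ circuits $125$, $345$, $136$, $246$.
\item For (O4), rescale so that $p_5+p_6=p_1+p_2$. Take the $q=3$ circuits $1234$, $1256$, $3456$.
\end{itemize}
Let $\sum_{i\in H_a}c^a_ip_i=0$ be the relation of $H_a$. Each $H_a$ has $7-q$ elements and spans a hyperplane $\ker\xi_a$ of $\spn C$ that contains no other $p_i$. The space $\ker\xi_a\cap\ker\xi_b$ is spanned by the $p_i$ with $i\in H_a\cap H_b$.

Each index $i$ lies in exactly two of the $H_a$. So we may view the indices as the edges of a multigraph $\Delta$ on $\{1,\dots,q\}$. It is $K_4$ in the first case, and a triangle with doubled edges in the second. Deleting any vertex leaves a cycle of length $q-1$.

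Our quiver has a vertex for each $a$, a vertex for each $i$, and an arrow $i\to a$ whenever $i\in H_a$. Put $\theta(e)=\sum_{i\to a}(e_i-e_a)$.

\emph{The functor $R$.} Fix a spanning tree of $\Delta$, and renumber the edges so that $1$ and $2$ are not in it. Put $G_i=0$ for $i\ge3$. Put $g_i=\gamma_i(I+G_i)$, with nonzero rational $\gamma_i$ to be chosen below. Let $R(V)$ have $V$ at every vertex. For an edge $i$ with ends $a<b$, the arrow $i\to a$ is the identity and the arrow $i\to b$ is $g_i$. The arrows along the tree are scalars, so $R(V)$ determines $G$ up to similarity.

\emph{Property (a).} For small $G$ all arrows are invertible. So $\theta\le0$ on subrepresentations, with equality exactly when all dimensions agree. In that case the scalar arrows force the same subspace $W$ at every vertex, and the edges $1,2$ force $W$ to be invariant.

\emph{The representations $\Psi(T)$.} Let $\xi_a(T)\in\Hom(F,E)$ be the contraction of $T$ with $\xi_a$, and put $F_a=\ker\xi_a(T)$ and $E_a=\coker\xi_a(T)$. Then $T$ induces a tuple $T^{ab}$ of maps $F_b\to E_a$, which is killed by $\xi_a$ and $\xi_b$. So we can write
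\begin{equation}\label{eq:blocks}
T^{ab}=\sum_{i\in H_a\cap H_b}c^a_ip_i\otimes B_i^{ab}.
\end{equation}
For an edge $i$ with ends $a,b$, the four blocks $B_i^{aa},B_i^{ab},B_i^{ba},B_i^{bb}$ form a map $B_i\colon F_a\oplus F_b\to E_a\oplus E_b$. Let $\Psi(T)$ have $F_a\oplus E_a$ at $a$ and $\Gamma(B_i)$ at $i$, with the projections as arrows.

For $a\ne b$ the expression~\eqref{eq:blocks} is unique. For $a=b$ it is unique up to adding one matrix to all the $B_i^{aa}$, which amounts to an automorphism of $F_a\oplus E_a$. So the isomorphism class of $\Psi(T)$ is well defined, and it respects equivalence and direct sums.

\emph{The map $\Phi_h$.} Write $V=\CC^h\oplus\CC^h$. Let $F_a$ and $E_a$ be copies of $\CC^h$, and define isomorphisms $u_a\colon V\to F_a\oplus E_a$ by $u_a(x,y)=(x+ay,y)$. For an edge $i$ with ends $a<b$, define $B_i$ by
\[
\Gamma(B_i)=\{(u_av,\,u_bg_iv):v\in V\}\subseteq(F_a\oplus E_a)\oplus(F_b\oplus E_b).
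\]
At $G=0$ this subspace is indeed a graph over $F_a\oplus F_b$, with
\begin{equation}\label{eq:rankone}
B_i=\frac1{a-b}\begin{pmatrix}1\\ \gamma_i\end{pmatrix}\begin{pmatrix}1&-\gamma_i^{-1}\end{pmatrix}\otimes I_h .
\end{equation}
So it is a graph for all small $G$. Let $T$ be the $qh\times qh$ tuple with blocks~\eqref{eq:blocks}. Put $\Phi_h(G)=T\oplus0$, with a square zero tuple of size $(6-q)h$. Only $B_1$ and $B_2$ depend on $G$. Solving for either requires one inverse of an $h\times h$ matrix affine in $G$. The numerators have degree at most $h+1$, and the denominator has degree at most $h$. This gives the degrees in Proposition~\ref{prop:embedding}(2).

Only the edges of the cycle $\Delta-a$ contribute to $\xi_a(T)$, so its $a$th block row and column vanish. We claim that the remaining square block is invertible for generic $\gamma_i$ and small $G$. It suffices to check this for $G=0$ and $h=1$. By~\eqref{eq:rankone}, the block is then a product of an invertible diagonal matrix and two weighted incidence matrices of the cycle, one on each side. The determinant of each incidence matrix has two terms, and these are different Laurent monomials in the $\gamma_i$. This proves the claim, and we fix such $\gamma_i$. Consequently $\xi_a(T)$ has rank $(q-1)h$, with kernel $F_a$ and cokernel $E_a$. It follows that $\Psi(T)\cong R(V)$.

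\emph{Property (c).} The matrix $\xi_a(D_C^{\oplus h})$ also has rank $(q-1)h$. So the rank of $\xi_a(T_t)$ does not drop in the limit, and its kernel and image converge. Choose convergent bases of the kernels and cokernels, and solve~\eqref{eq:blocks} by a fixed linear rule. Then $\Psi(T_t)$ converges as required.

\emph{Property (b).} Here $Y=\Psi(0)^{\oplus(6-q)h}$. The representation $\Psi(0)$ is a direct sum over $a$, where the $a$th summand consists of $|H_a|$ equal lines in $F_a\oplus E_a=\CC^2$. For centers of dimension $0,1,2$, the largest values of $\theta$ on this summand are $0,|H_a|,0$. So $Y_-=Y_+$, with dimension $(6-q)h$ at each $a$ and $2(6-q)h$ at each $i$.

For $D_C^{\oplus h}$, the spaces $F_a$ and $E_a$ are spanned by the coordinates of the neurons in $H_a$. Each block $B_i^{ab}$ can be taken to be $1/c_i^a$ times the projection onto the $h$ neurons of type $p_i$. Then $\rank B_i=h$. Let $K_0$ consist of $F_a\oplus0$ at $a$ and $\ker B_i\subseteq\Gamma(B_i)$ at $i$. Its dimensions are $(7-q)h$ and $2(7-q)h-h$. These exceed the dimensions of $Y_-$ by $h$ at every vertex, as required.

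\emph{Property (d).} Let $W$ be invariant of dimension $h$. Then $\Gamma(B_i)$ meets $u_aW\oplus u_bW$ in dimension $h$. Choose $f_{a,t}\to I$ in $\GL(F_a\oplus E_a)$ such that $f_{a,t}u_aW$ is a graph $\Gamma(Z_{a,t})$. Define $B_{i,t}\to B_i$ by $\Gamma(B_{i,t})=(f_{a,t}\oplus f_{b,t})\Gamma(B_i)$. By~\eqref{eq:graph}, the matrix
\[
N_i=\diag(c_i^aI,c_i^bI)\bigl(B_{i,t}-\diag(Z_{a,t},Z_{b,t})\bigr)
\]
has rank at most $h$. Extend it by zeros to size $qh\times qh$. In $\sum_ip_i\otimes N_i$ the terms with $Z_{a,t}$ cancel, by the relation of $H_a$. So this sum converges to $T$.

\medskip
All four kinds of obstruction have now been treated. By Lemma~\ref{lem:reduction}, Proposition~\ref{prop:embedding} is proved.

\section{Equations and membership for wild collections}\label{sec:consequences}

\subsection{Rank conditions do not suffice}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
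By Lemma~\ref{lem:obstruction}, $S$ contains an obstruction $C$. Write $D=D_C\oplus D'$. Choose a pair $G$ of $2\times2$ matrices with $\|G\|<\varepsilon$, with $G_1$ invertible, and with no common eigenvector. By Proposition~\ref{prop:embedding}(1), the tuple $T=\Phi_1(G)\oplus D'$ does not lie in $\overline{\orbit D}$.

The pair $G\otimes I_2$ has an invariant subspace of dimension two. So parts (1) and (3) of the proposition give $T\oplus T\in\overline{\orbit{D\oplus D}}$. Rank is additive over direct sums and lower semicontinuous. Hence $\rank\Lambda(T)\le\rank\Lambda(D)$ for every $\Lambda$.

Pad $T$ and $D$ with zeros to size $n_2\times n_0$. Then $D\in\cU_\cA$, so $T$ satisfies every rank condition that holds on $\cU_\cA$. But $T\notin\cU_\cA$.
\end{proof}

\begin{example}\label{ex:five}
Take five neurons and the patterns
\[
A_1=(1,0,1,1,0),\qquad A_2=(0,1,1,0,1),\qquad A_3=(0,0,0,1,1).
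\]
The triple
\[
M_1=\begin{pmatrix}2&1&0\\0&2&0\\0&0&3\end{pmatrix},\qquad
M_2=\begin{pmatrix}2&0&0\\1&2&0\\0&0&-2\end{pmatrix},\qquad
M_3=\begin{pmatrix}3&1&0\\1&3&0\\0&0&0\end{pmatrix}
\]
satisfies every inequality~\eqref{eq:rank}, but does not lie in $\cU_\cA$. Indeed, in the coordinates $(M_1+M_2-M_3,M_1,M_2)$ it is the tuple of Section~\ref{subsec:plane} with
\[
\phi(x)=1-x,\qquad(\alpha_0,\dots,\alpha_5)=(3,2,-1,1,0,\tfrac12),\qquad
G_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad G_2=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
\]
Here $D'$ is empty. So the proof only needs the five graphs in $R(V)$ to be pairwise complementary, which they are.
\end{example}

\subsection{Degree and complexity}

\begin{lemma}\label{lem:minors}
Let $1\le r\le\kappa$ and $h=2r+4\kappa$. There is an explicit affine map $B\mapsto G(B)$, with integer coefficients, from $\kappa\times r$ matrices to pairs of $2h\times2h$ matrices, with the following properties. The matrix $G_1$ is constant and invertible. The pair $G(B)$ has an invariant subspace of dimension $h$ if and only if some $r\times r$ minor of $B$ vanishes.
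\end{lemma}

\begin{proof}
We build a quiver representation. By a \emph{cycle} we mean an oriented cycle with $\CC$ at each vertex and identity maps. A subrepresentation contains all of a cycle or none of it.

Start with one vertex carrying $\CC^r$ and with $\kappa$ cycles of length two. Add an arrow from $\CC^r$ to one vertex of the $j$th cycle, given by the $j$th row of $B$. The total dimension is $d=r+2\kappa$. Put $e=2(\kappa-r)+1$. Since $e$ is odd, a subrepresentation of total dimension $e$ contains a nonzero $v\in\CC^r$. It contains at most $\kappa-r$ cycles, so at least $r$ entries of $Bv$ vanish. Conversely, such a vector $v$ and a suitable choice of $\kappa-r$ cycles span a subrepresentation of dimension $e$. So one exists exactly when some $r\times r$ minor of $B$ vanishes.

Now add a cycle of length $2d-e$, a cycle of length $d+e$, and an identity arrow from a vertex of the second to a vertex of the first. The total dimension becomes $4d=2h$. A subrepresentation containing neither new cycle has dimension at most $d$. One containing the second contains both, and has dimension at least $3d$. So the subrepresentations of dimension $h=2d$ consist of the first new cycle and a subrepresentation of dimension $e$ of the original part.

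Number the vertices $1,2,\dots$. Let $G_1$ act by the scalar $j$ at vertex $j$, and let $G_2$ be the sum of all arrows. There are no parallel arrows, so the invariant subspaces of $G$ are exactly the subrepresentations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Lemma~\ref{lem:minors} with $\kappa=2r$, so that $h=10r$. By hypothesis and Lemma~\ref{lem:obstruction}, we can write $D=D_C^{\oplus h}\oplus D'$ for an obstruction $C$. Choose $\eta>0$ such that $\|\eta G(B)\|<\varepsilon$ on the open unit ball of matrices $B$. Let $T(B)$ be $\Phi_h(\eta G(B))\oplus D'$, padded to size $n_2\times n_0$. On this ball, $T(B)\in\cU_\cA$ exactly when some maximal minor of $B$ vanishes.

Choose $B_0$ in the ball with all maximal minors nonzero. Any system of equations for $\cU_\cA$ contains a polynomial $f$ with $f(T(B_0))\ne0$. By Proposition~\ref{prop:embedding}(2), clearing denominators in $f(T(B))$ gives a nonzero polynomial $g(B)$ of degree at most $(20r+1)\deg f$.

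The maximal minors are irreducible and pairwise nonproportional. The zero set of each meets the ball in a Zariski dense subset, on which $g$ vanishes. So the product of the minors divides $g$. Hence $r\binom{2r}r\le(20r+1)\deg f\le21r\deg f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
The tame case was proved in Section~\ref{sec:tame}. Let $S$ be wild, with obstruction $C$. Khachiyan~\cite{Khachiyan} proved that it is NP-hard to decide whether a rational $\kappa\times r$ matrix $B$ has a singular $r\times r$ submatrix. Given $B$, put $h=2r+4\kappa$ and $m_p=h$ for all $p\in S$. Compute a rational $\eta>0$ with $\|\eta G(B)\|<\varepsilon$. The tuple $\Phi_h(\eta G(B))\oplus D_{S\setminus C}^{\oplus h}$ is computable in polynomial time. By Proposition~\ref{prop:embedding} and Lemma~\ref{lem:minors}, it lies in $\cU_\cA$ exactly when $B$ has such a submatrix.
\end{proof}

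\section{Normality}\label{sec:normal}

We use a theorem of Bobi\'nski and Zwara~\cite{BZ}: orbit closures of representations of Dynkin quivers of type $D$ are normal and Cohen--Macaulay.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Suppose that all circuits have three elements. Both properties pass to products, so by Lemma~\ref{lem:obstruction} we may assume that $S$ is a single vector or a three-element circuit. The first case is a generic determinantal variety.

In the second case, consider representations of the star with three leaves, of dimension $(n_0+n_2;n_0,n_0,n_0)$. Let $\mathcal X$ be the set of those that have a subrepresentation of dimension $n_0$ at the center and $\max\{0,n_0-m_i\}$ at leaf $i$. It is the image of a vector bundle over a product of Grassmannians under a proper map. So $\mathcal X$ is closed and irreducible. The quiver has type $D_4$, so there are finitely many orbits, and $\mathcal X$ is an orbit closure. It is therefore normal and Cohen--Macaulay.

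The representations whose three maps have the form $x\mapsto(g_ix,B_ig_ix)$, with $g_i$ invertible, form an open set. By Lemma~\ref{lem:circuit}, its intersection with $\mathcal X$ is isomorphic to $\GL_{n_0}^3\times\CC^{n_2\times n_0}\times\cU_\cA$. Hence $\cU_\cA$ is normal and Cohen--Macaulay.

Now let $C\subseteq S$ be a circuit with $s\ge4$ elements. For $n_0,n_2\ge n_1$, the square variety is a retract of $\cU_\cA$, and a retract of a normal variety is normal. So it suffices to treat $\cU_\cA=\overline{\orbit D}$.

Use the construction of Section~\ref{subsec:circuits} with $h=1$, $G_1=\diag(\eta,2\eta)$ and $G_2=0$, for small $\eta>0$. It is valid also for $s=4$, because Lemma~\ref{lem:star} needs only three scalar graphs. There are exactly two invariant lines $W_1,W_2$. Write $D=D_C\oplus D'$, and put $T=\Phi_1(G)\oplus D'\in\cU_\cA$. Let $\pi$ and $X$ be as in Lemma~\ref{lem:reduction}.

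For $P\in\orbit D$ let $K(P)=\Psi(\pi P)_-$, a point of a product of Grassmannians. This map is equivariant on an orbit, hence continuous. By Lemma~\ref{lem:cancel}, its limit points as $P\to T$ are among the two points
\[
K^j=R(W_j)\oplus Y_-\oplus X_-,\qquad j=1,2.
\]

We show that both occur. Apply Lemma~\ref{lem:circuit} to $\Phi_1(G)$ with $Z=(W_j\oplus W_j)\oplus\Gamma(0)$. This gives $s\times s$ matrices $N_{i,t}=B_{i,t}-Z_t$ of rank at most one. Perturb them slightly, keeping $Z_t$ fixed, so that they have rank one, with independent column spaces and independent row spaces. Then $P_t=\sum_ic_ip_i\otimes N_{i,t}$ lies in $\orbit{D_C}$ and tends to $\Phi_1(G)$. The subspace $\Gamma(Z_t-B_{s,t})$ meets each leaf of $\Psi(P_t)$ in dimension $s-1$, so it is the center of $\Psi(P_t)_-$. It tends to $Z$, since $B_{s,t}\to0$. Hence $K(P_t\oplus D')\to K^j$.

It follows that $\Omega\cap\orbit D$ is disconnected for every sufficiently small Euclidean neighborhood $\Omega$ of $T$ in $\cU_\cA$. The complement of $\orbit D$ is a proper algebraic subset. In a normal variety, removing such a subset from a connected open set leaves it connected. So $\cU_\cA$ is not normal.
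\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

\subsection{Defining ideals in the tame case}

By Theorem~\ref{thm:main}, the minors expressing rank conditions can generate the defining ideal in all dimensions only if $S$ is tame. They do generate it when all components are edges or triangles, by~\cite{AGHMY} and the classical theory of determinantal ideals. Only the four-cycle and $K_4$ minus an edge remain, and we have not proved that the minors generate a radical ideal in these two cases. Theorem~\ref{thm:normal} shows that a proof cannot rely on normality.

\subsection{Wild collections}

For wild collections, Theorems~\ref{thm:degree} and~\ref{thm:complexity} leave open how closely equations of low degree approximate the pattern variety. It would also be useful to know the least input and output dimensions at which rank conditions fail for a given wild collection, and whether there is a similar classification for three or more patterns in a deep network.

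\end{document}
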